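\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent{\sl #1}.\ }{\ $\Box$\par\medskip}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gex}{\mathrm{ex}\,\mathcal{G}}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title{\bf Reflections and infinite clusters\\ in the 2D Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We give a short proof of the theorem of Aizenman and Higuchi that the Ising
ferromagnet on the square lattice has just two phases. A reflection in a line
shows that every infinite cluster crosses the plane from bottom to top. A
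reflection in a point then shows that infinite clusters of opposite sign cannot
coexist. The proof needs no ergodic theory, no Burton--Keane theorem, no prior
classification of the periodic Gibbs measures, and no duplicated system.
\end{quote}

\section{Introduction}

The phase structure of the planar Ising ferromagnet was settled around 1980,
when Aizenman \cite{Aiz} and Higuchi \cite{Hig}, working separately and both
starting from Russo's paper \cite{Rus}, proved the following.

\medskip\noindent
{\bf Theorem}. {\em At zero external field and any inverse temperature
$\beta>\beta_c$, the Ising ferromagnet on $\Z^2$ has exactly two extremal Gibbs
measures, namely $\mu^+$ and $\mu^-$.}

\medskip\noindent
The simplest proof known to us is due to Georgii and Higuchi \cite{GH}. It has
three stages:
\begin{itemize}
\item[--] the periodic Gibbs measures are classified, by means of the
Burton--Keane theorem \cite{BK} and Zhang's argument;
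\item[--] this is applied to a half-plane with a wall of minus spins, and gives
the uniqueness of infinite clusters in half-planes;
\item[--] every Gibbs measure is shown to be translation invariant, by
intersecting the contours of two independent configurations.
\end{itemize}
Glazman and Manolescu \cite{GM} adapted this scheme to random-cluster and Potts
models. A different and quantitative proof was found by Coquille and Velenik
\cite{CV}; it rests on Ornstein--Zernike asymptotics and on the sharp triangle
inequality for the surface tension.

The proof below does without all three stages. In particular, translation
invariance is not an intermediate goal. We work with one configuration of one
extremal Gibbs measure and make two observations.
\begin{itemize}
\item[--] A semicircuit of plus spins around the origin, based on a distant line,
closes up to a circuit with probability bounded away from zero. It follows that
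{\em every\/} infinite cluster crosses the plane from bottom to top. This leaves
room for at most two infinite clusters, lying side by side.
\item[--] If these have opposite signs, each of them contains a path whose two
ends are mirror images under a {\em point\/} reflection. Two such paths confine
the border between the clusters more tightly than thermal fluctuations allow.
\end{itemize}

Several ingredients are borrowed. Lemma \ref{mag} is a variant of an inequality
of Coniglio, Nappi, Peruggi and Russo \cite{CNPR}, and Lemma \ref{flip} is
Russo's combination of a reflection with the spin flip \cite{Rus}. Together they
take the place of the point-to-semicircuit lemma of \cite{GH}. Making a circuit
out of two paths with different winding goes back to Harris \cite{Har} and to
Gandolfi, Keane and Russo \cite{GKR}. Sliding a point until two probabilities
balance is a known substitute for symmetry; see \cite{She,Tas,GHZ}. Lemma
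\ref{shift} is a cluster-by-cluster form of the shift lemma of \cite{GH} (compare
also \cite{KK}), and the local modification at the very end is modelled on
\cite[Lemma 5.4]{GH}. As far as we know, the chord lemma \ref{chord}, its use in
Lemma \ref{half}, and the conclusion by point reflections are new. Everything
beyond the textbook facts listed at the beginning of the next section is proved
here.

\section{Set-up and standard tools}

We write $\s_x$ for the spin at $x\in\Z^2$, $\F_\La$ for the $\s$-algebra
generated by the spins in $\La$, and $\partial\La$ for the set of sites outside
$\La$ with a nearest neighbor in $\La$. For finite $\La$, the Gibbs distribution
$\mu_\La^\om$ lives on the configurations that agree with $\om$ off $\La$. Its
weights are proportional to $\exp(\beta\sum\s_x\s_y)$, the sum being over the
edges that meet $\La$. The following facts can be found in \cite{FV,Geo}.

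\smallskip
$\bullet$ {\em Markov property}. A Gibbs measure $\mu$ satisfies
$\mu(\,\cdot\,|\F_{\La^c})(\om)=\mu_\La^\om$, and on $\F_\La$ the measure
$\mu^\om_\La$ depends on $\om$ only through $\partial\La$.

$\bullet$ {\em Finite energy}. Given all other spins, any pattern on $k$ sites has
probability at least $\delta^k$, where $\delta=(1+e^{8\beta})^{-1}$.

$\bullet$ {\em FKG inequalities}. Increasing events are positively correlated under
$\mu_\La^\om$, and $\mu_\La^\om$ is stochastically increasing in $\om$.

$\bullet$ {\em The two phases}. The Gibbs measures $\mu^+$ and $\mu^-$ are extremal
and translation invariant, and every Gibbs measure lies stochastically between
them. We have $\mu^\pm(\s_x)=\pm m$, and $m>0$ because $\beta>\beta_c$.

$\bullet$ {\em Extremality}. The set $\Gex$ of extremal Gibbs measures consists of
the Gibbs measures with trivial tail. It is preserved by the spin flip and by the
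lattice symmetries. So each lemma below has a counterpart with $+$ and $-$, or up
and down, exchanged.

\smallskip\noindent
For $\mu\in\Gex$, finite $\D$ and bounded measurable $f$, these facts give
\begin{equation}\label{mix}
\mu(f\mid\s\equiv+1\text{ on }\D+x)\to\mu(f)\qquad\text{as }|x|\to\infty .
\end{equation}
Indeed, if $\D+x$ avoids $\La$, the difference is at most
$\delta^{-|\D|}\mu(|\mu(f|\F_{\La^c})-\mu(f)|)$, which tends to $0$ as
$\La\uparrow\Z^2$ by backward martingale convergence.

\medskip
We turn to geometry. Let $\ell_n=\{x:x_2=n\}$ be the $n$th {\em row\/} and
$\pi_n=\{x:x_2\ge n\}$ the half-plane above it. A {\em path\/} is self-avoiding
and makes nearest-neighbor steps. A {\em $*$walk\/} is finite, may repeat sites,
and may also make diagonal steps. Both are drawn as polygonal lines; a path and a
$*$walk with no common site do not intersect. A prefix $+$ or $-$ means that all
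sites carry this spin. A {\em $+$cluster in $S$\/} is a nearest-neighbor component
of $\{x\in S:\s_x=+1\}$, with $S=\Z^2$ if no set is named, and a {\em cluster\/}
is a $+$cluster or a $-$cluster. We write $I^\pm$ for the union of all infinite
$\pm$clusters. Planarity enters through two notions.

\smallskip
$\bullet$ {\em Semidiscs}. A semidisc in $\pi_n$ is a finite set $U\subset\pi_n$
which meets $\ell_n$ and is such that $U$ and $\pi_n\setminus U$ are connected. Its
{\em rim\/} is $\gamma=\pi_n\cap\partial U$. The set $U\cap\ell_n$ consists of all
sites strictly between two {\em endpoints\/} $a,b\in\gamma\cap\ell_n$, with $a$ on
the left. The rim is the set of sites of a $*$walk from $a$ to $b$ which, closed by
the segment from $b$ to $a$, winds once around each site of $U\setminus\ell_n$. Any
finite connected $W\subset\pi_n$ that meets $\ell_n$ becomes a semidisc by {\em
filling}, that is, by adding the finite components of $\pi_n\setminus W$. The rim of
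this semidisc is contained in $\partial W$.

$\bullet$ {\em Vertical paths}. An infinite path is {\em rising\/} if
$x_2\to+\infty$ along it, and {\em falling\/} if $x_2\to-\infty$. A rising (falling)
path {\em issues from\/} $\ell_n$ if it starts on $\ell_n$ and never goes below
(above) this row. A doubly infinite path is {\em vertical\/} if one end is rising
and the other is falling. If a cluster contains a rising and a falling path, it
contains a vertical path sharing a tail with each: join disjoint tails by a shortest
path in the cluster.

A vertical path cuts the plane into a left and a right side, which contain the far
left and the far right part of every row, respectively. Disjoint vertical paths are
linearly ordered from left to right. If $\Ga$ is to the left of $\Ga'$, and $p,p'$
are disjoint rising paths issuing from $\ell_n$ and sharing tails with $\Ga,\Ga'$
respectively, then $p$ starts to the left of $p'$. The same holds for falling paths.

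\medskip
We close this section with two estimates for the expected value of a single spin.
The first says that raising it requires a $+$path.

\begin{lem}\label{mag}{\bf (Magnetization bound)}
Let $D$ be finite, $z\in D$, and let $S,S'\subset D^c$ be finite sets such that
$\om\equiv-1$ on $\partial D\setminus(S\cup S')$. Write $z\lra S$ if some $+$path
in $D$ leads from $z$ to a neighbor of $S$. Then
\[
\mu_D^\om(\s_z)\le\mu^-(\s_z\mid\s\equiv+1\text{ \rm on }S')+2\,\mu_D^\om(z\lra S).
\]
\end{lem}

\begin{pf}
Let $t\ge-1$ be the first term on the right, and let $C=\{x\in D:x\lra S\}$. Since
$\s_z\le t+2$, it suffices to show that $\mu_D^\om(\s_z\mid C=C_0)\le t$ for every
possible value $C_0\not\ni z$. The event $\{C=C_0\}$ says precisely that the spins
are $+1$ on $C_0$ and $-1$ on $D\cap\partial(C_0\cup S)$. If $z$ is in the latter
set, we are done. Otherwise $z$ lies in the remaining part $D'$ of $D$, and all spins
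on $\partial D'\setminus S'$ are $-1$. By monotonicity, the conditional expectation
is then at most $\mu_{D'}^\xi(\s_z)$ for every $\xi$ with $\xi\equiv+1$ on $S'$.
Averaging over $\xi$ with respect to $\mu^-(\,\cdot\mid\s\equiv+1\text{ on }S')$
gives $t$.
\end{pf}

\noindent
Take $S=\partial D$ and $S'=\emptyset$, integrate with respect to a Gibbs measure
$\mu$, and let $D\uparrow\Z^2$. Together with the spin-flipped bound, this gives
\begin{equation}\label{cnpr}
m-2\mu(z\in I^-)\;\le\;\mu(\s_z)\;\le\;-m+2\mu(z\in I^+).
\end{equation}

\begin{lem}\label{flip}{\bf (Reflection bound)}
Let $R$ be the reflection in a row or in a site, $D$ a finite $R$-invariant set, and
$z\in D$ a fixed point of $R$. If $\om_x+\om_{Rx}\ge0$ for all $x\in\partial D$, then
$\mu_D^\om(\s_z)\ge0$.
\end{lem}

\begin{pf}
Put $\tilde\om_x=-\om_{Rx}$. Then $\om\ge\tilde\om$ on $\partial D$, so monotonicity
and symmetry give $\mu_D^\om(\s_z)\ge\mu_D^{\tilde\om}(\s_z)=-\mu_D^\om(\s_z)$.
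\end{pf}

\section{Infinite clusters in half-planes}

The aim of this section is the following result.

\begin{prop}\label{vertical}{\bf (Vertical crossings)}
Let $\mu\in\Gex$. Almost surely, for every finite $\D$, every infinite cluster in
$\Z^2\setminus\D$ contains a vertical path.
\end{prop}

\noindent
The main step is to close a semicircuit of plus spins. We want to do this whatever
the spins in a square around the origin may be. To keep the reflection bound
available, we compensate for these spins by plus spins on the mirror image of the
square.

\begin{lem}\label{chord}{\bf (Chord lemma)}
Let $c=(m/8)^2$ and fix a square $\D=[-k,k]^2$. The following holds for all
sufficiently negative $n$, with $R$ the reflection in $\ell_n$. Let $U\ni0$ be a
semidisc in $\pi_n$ with rim $\gamma$, and let
\[
D=D(U)=(U\cup RU)\setminus(\D\cup R\D).
\]
If $\om\equiv+1$ on $\gamma\cup R\D$, then $\mu_D^\om(0\notin I^-)\ge c$.
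\end{lem}

\begin{pf}
By \eqref{mix} and the translation invariance of $\mu^-$, all sufficiently negative
$n<-k$ satisfy
\begin{equation}\label{far}
\mu^-(\s_z\mid\s\equiv+1\text{ on }R\D)\le-m/2\qquad\text{for all }z\in\ell_n .
\end{equation}
The event $\{0\notin I^-\}$ is increasing, so we may assume that $\om\equiv-1$ off
$\gamma\cup R\D$. In particular, $\s_0=-1$ almost surely under $P=\mu_D^\om$.

{\em Step 1: Each point of the chord is likely to be joined to the rim.} Let $a,b$ be
the endpoints of $U$, and let $z\in\ell_n$ lie strictly between them. Then $z\in D$
and $Rz=z$. Since $\partial D\subset\gamma\cup R\gamma\cup\D\cup R\D$, every
$x\in\partial D$ has $\om_x=+1$ or $\om_{Rx}=+1$. Hence $P(\s_z)\ge0$ by Lemma
\ref{flip}. Lemma \ref{mag} with $S=\gamma$ and $S'=R\D$, combined with \eqref{far},
now yields
\begin{equation}\label{join}
P(z\lra\gamma)\ge m/4 .
\end{equation}

{\em Step 2: Sliding along the chord.} Let $z$ be a site of the segment $[a,b]$. A
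$+*$walk from $a$ to $z$ avoids the origin. Define its {\em index\/} to be the winding
number around $0$ of the loop obtained by returning from $z$ to $a$ along $\ell_n$. Let
$A_z$ be the event that there is such a walk of index zero, and $B_z$ the event that
there is one of nonzero index. Both events are increasing.

The trivial walk shows that $P(A_a)=1$, and the walk along the rim shows that
$P(B_b)=1$. For $z$ strictly between $a$ and $b$, \eqref{join} gives
$P(A_z\cup B_z)\ge m/4$, because a $+$path from $z$ to the rim can be continued along
the rim to $a$. Let $z'\ne a$ be the leftmost site of the segment with
$P(B_{z'})\ge m/8$, and let $z$ be its left neighbor. Then $P(A_z)\ge m/8$, and the FKG
inequality gives $P(A_z\cap B_{z'})\ge c$.

On $A_z\cap B_{z'}$, the two walks and the edge $zz'$ form a closed $+*$walk with
nonzero winding number around $0$. No $-$path crosses it, so $0\notin I^-$.
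\end{pf}

\noindent
What matters next is that $c$ does not depend on the size of the square.

\begin{lem}\label{half}{\bf (Half-plane lemma)}
Let $\mu\in\Gex$. Almost surely, every infinite cluster contains an infinite cluster
in $\pi_n$ for some $n$.
\end{lem}

\begin{pf}
Let $E=\{0\in I^-\}$, and let $F\subset E$ be the event that, in addition, the
$-$cluster of $0$ in $\pi_n$ is finite for every $n\le0$. Since translations and the
spin flip preserve $\Gex$, it is enough to show that $\mu(F)=0$.

Fix $k$, and take $\D$, $n$ and $R$ as in the chord lemma. Let $E_k\in\F_\D$ be the
event that a $-$path leads from $0$ to a side of $\D$, so that $E_k\downarrow E$ as
$k\to\infty$. Put $H_n=\{\s\equiv+1\text{ on }R\D\}$.

Call a semidisc in $\pi_n$ {\em admissible\/} if it contains $0$ and all spins on its
rim are $+1$. On $F$ an admissible semidisc exists. Indeed, the $-$cluster of $0$ in
$\pi_n$ is then finite, it meets $\ell_n$ because $0\in I^-$, and we can fill it.

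If a box $\La$ contains an admissible semidisc, then it contains a largest one, $U_\La$,
because the filled union of two admissible semidiscs in $\La$ is another one. The event
$\{U_\La=U\}$ says that $U$ is admissible and no larger semidisc in $\La$ is, so it
depends only on the spins in $\pi_n\setminus U$. Hence $\{U_\La=U\}\cap E_k\cap H_n$
depends only on the spins outside $D(U)$. We apply the Markov property in $D(U)$ and the
chord lemma, and sum over $U$, to get
\[
\mu\big((E_k\setminus E)\cap H_n\big)\ge
c\,\mu\big(\{U_\La\text{ exists}\}\cap E_k\cap H_n\big).
\]
Letting $\La\uparrow\Z^2$ and dividing by $\mu(H_n)$, we obtain
\[
\mu(E_k\setminus E\mid H_n)\ge c\,\mu(F\mid H_n).
\]
As $n\to-\infty$, this becomes $\mu(E_k\setminus E)\ge c\,\mu(F)$ by \eqref{mix}. The
left side tends to $0$ as $k\to\infty$.
\end{pf}

\noindent
Finite energy allows us to raise the half-plane.

\begin{lem}\label{shift}{\bf (Climbing lemma)}
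Let $\mu$ be a Gibbs measure. Almost surely, for every $n$, every infinite cluster in
$\pi_n$ contains an infinite cluster in $\pi_{n+1}$.
\end{lem}

\begin{pf}
We treat $-$clusters. Condition on the spins in $\pi_{n+1}$, and let $K$ be the union of
the finite $-$clusters in $\pi_{n+1}$. Take a rectangle $Q$ standing on $\ell_{n+1}$, add
the components of $K$ that meet $Q\cup\partial Q$, and fill. The result is a semidisc in
$\pi_{n+1}$ whose rim avoids $K$. Choose such semidiscs $U_j\uparrow\pi_{n+1}$ with all
their endpoints distinct.

By finite energy, there are almost surely infinitely many $j$ for which the two sites
directly below the endpoints of $U_j$ have spin $+1$. For such $j$, let $U_j'$ consist of
$U_j$ and the sites directly below $U_j\cap\ell_{n+1}$. A $-$path in $\pi_n$ can leave
$U_j'$ only through the rim of $U_j$, and thus at a site of an infinite $-$cluster in
$\pi_{n+1}$. Since the finite sets $U_j'$ exhaust $\pi_n$, every infinite $-$cluster in
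$\pi_n$ contains such a site.
\end{pf}

\begin{pf}[Proof of Proposition \ref{vertical}]
Let first $\D=\emptyset$. By the last two lemmas, every infinite cluster contains a
sequence $C_n\supset C_{n+1}\supset\cdots$, where $C_j$ is an infinite cluster in $\pi_j$.
Pick a site in each $C_j$, join it to the next one within $C_j$, and erase loops. This
gives a rising path. By the up-down symmetry of $\Gex$, the cluster also contains a falling
path, and hence a vertical one.

For general $\D$, overwrite the spins in $\D$ by $+1$. By finite energy, the law of the new
configuration is absolutely continuous with respect to $\mu$, so the first case applies to
it. Its $-$clusters are exactly the $-$clusters in $\Z^2\setminus\D$ of the old
configuration. For $+$clusters, overwrite by $-1$.
\end{pf}

\section{Number and position of infinite clusters}

A cluster lies on one side of each vertical path that belongs to another cluster. So, by
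Proposition \ref{vertical}, the infinite clusters are almost surely ordered from left to
right. It turns out that none of them can be in the middle.

\begin{lem}\label{two}{\bf (No third cluster)}
Let $\mu\in\Gex$. Almost surely there are at most two infinite clusters, both signs counted
together.
\end{lem}

\begin{pf}
Suppose that $C_1,C_2,C_3$ are infinite clusters, listed from left to right, and let $\D$ be
a box that meets $C_1$ and $C_3$. The set $C_2\setminus\D$ has an infinite component, which
contains a vertical path by Proposition \ref{vertical}. This path separates $C_1$ from $C_3$
and yet avoids the connected set $\D$, which is impossible.
\end{pf}

\noindent
We can now describe what a third phase would look like.

\begin{cor}\label{sides}{\bf (Left and right)}
Suppose that $\mu\in\Gex$ differs from $\mu^+$ and $\mu^-$. After a spin flip if necessary,
the following holds almost surely for every $n$.
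\begin{itemize}
\item[\rm(a)] $I^+\cap\ell_n$ is bounded on the right, and $I^-\cap\ell_n$ is bounded on the
left.
\item[\rm(b)] Both rising $+$paths and rising $-$paths issue from $\ell_n$, and each of the
former starts to the left of each of the latter. The same is true of falling paths.
\end{itemize}
\end{cor}

\begin{pf}
If $I^+$ were almost surely empty, \eqref{cnpr} would give $\mu(\s_z)\le\mu^-(\s_z)$ for all
$z$. Since $\mu$ dominates $\mu^-$, a monotone coupling would then show that $\mu=\mu^-$. So
$I^+\ne\emptyset$ almost surely, by tail triviality, and likewise $I^-\ne\emptyset$. By Lemma
\ref{two}, each of these sets is a single cluster.

Every rising or falling path in $I^\pm$ shares a tail with a vertical path in $I^\pm$. If
$I^+$ is the left cluster, (a) and (b) therefore follow from the properties of vertical paths
stated in Section 2. Otherwise they hold with the signs exchanged. Which case occurs can be
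read off from the rising paths in $\pi_n$ for arbitrarily large $n$. By tail triviality, one
of the two cases has probability one.
\end{pf}

\section{Absence of a third phase}

So far we have reflected in rows. We now use the point reflections $\rho_x:z\mapsto2x-z$,
$x\in\Z^2$.

\begin{lem}\label{antipodal}{\bf (Antipodal paths)}
Let $\mu\in\Gex$ and $\mu(\s_x)>0$. Then almost surely there is an infinite path $p$ such that
both $p$ and $\rho_xp$ are $+$paths.
\end{lem}

\begin{pf}
This is a tail event; suppose it has probability zero. Then almost surely all components of
$S=\{z:\s_z=\s_{\rho_xz}=+1\}$ are finite. Call a finite $\rho_x$-invariant set $D\ni x$ {\em
good\/} if $\partial D\cap S=\emptyset$. A good set almost surely exists: add to $\{x\}$ the
components of $S$ that contain $x$ or a neighbor of $x$.

Unions of good sets are good, so a box $\La$ containing a good set contains a largest one,
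$D_\La$. Goodness of a set depends only on the spins on its boundary, so
$\{D_\La=D\}\in\F_{D^c}$. On this event $\s_z+\s_{\rho_xz}\le0$ for all $z\in\partial D$. The
Markov property and Lemma \ref{flip}, with signs reversed, therefore give
$\mu(\s_x\,1_{\{D_\La\text{ exists}\}})\le0$. Letting $\La\uparrow\Z^2$ we get $\mu(\s_x)\le0$,
a contradiction.
\end{pf}

\begin{pf}[Proof of the Theorem]
The measures $\mu^+$ and $\mu^-$ are extremal and distinct. Suppose there is a third
$\mu\in\Gex$. We may assume that (a) and (b) of Corollary \ref{sides} hold.

{\em Step 1: Two antipodal pairs.} By (a) and \eqref{cnpr}, we can fix $L\ge1$ so large that the
sites $x=(-L,0)$ and $y=(L,0)$ satisfy $\mu(\s_x)>0>\mu(\s_y)$. By Lemma \ref{antipodal}, there
are almost surely infinite paths $p$ and $q$ with
\[
p\cup\rho_xp\subset I^+,\qquad q\cup\rho_yq\subset I^- .
\]
By (a), both $p$ and $\rho_xp$ are bounded on the right in every row. Since $\rho_x$ exchanges
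left and right, $p$ meets every row in a finite set. Thus one of $p,\rho_xp$ is rising and the
other is falling, and we may assume that $p$ is the rising one. In the same way we may assume
that $q$ is rising.

{\em Step 2: They confine the border of $I^+$.} For $n\ge1$, let $r_n$ be the largest abscissa
at which a rising $+$path issues from $\ell_n$, and $r_{-n}$ the largest abscissa at which a
falling $+$path issues from $\ell_{-n}$. These numbers are almost surely well defined by (b).
Put $s_n=r_n+r_{-n}$.

Let $n$ be so large that $p$ and $q$ start below $\ell_n$, and let $(u,n)$ and $(v,n)$ be their
last sites on $\ell_n$. The tails of $p$ and $q$ from these sites issue from $\ell_n$. Their
images under $\rho_x$ and $\rho_y$, respectively, issue from $\ell_{-n}$ at the abscissas
$-2L-u$ and $2L-v$. So (b) gives
\[
u\le r_n<v\qquad\text{and}\qquad-2L-u\le r_{-n}<2L-v .
\]
Adding these inequalities, we find that almost surely
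\begin{equation}\label{rigid}
-2L\le s_n<2L\qquad\text{for all large }n .
\end{equation}

{\em Step 3: The border fluctuates.} Fix $n\ge1$ and condition on the spins outside
$\ell_n\cup\ell_{-n}$. These determine $r_{n+1}$ and $r_{-n-1}$. With conditional probability
at least $\delta^{4L+2}$, all the sites
\[
(r_{n+1}+i,\,n)\quad\text{and}\quad(r_{-n-1}+i,\,-n),\qquad0\le i\le2L,
\]
have spin $+1$. They then prolong the paths defining $r_{n+1}$ and $r_{-n-1}$, so that
$r_n\ge r_{n+1}+2L$ and $r_{-n}\ge r_{-n-1}+2L$. Hence
\[
\mu(s_n-s_{n+1}\ge4L)\ge\delta^{4L+2}\qquad\text{for all }n\ge1 .
\]
By \eqref{rigid}, however, this probability tends to $0$. This contradiction proves the
theorem.
\end{pf}

\section{Scope of the argument}

The symmetries we used are the translations, the reflections in rows and in sites, and the
spin flip. The two coordinate axes were never exchanged. The proof therefore also applies, with
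another value of $\delta$, when the horizontal and vertical couplings are different positive
numbers and $m>0$. (If $m=0$, then $\mu^+=\mu^-$ and the Gibbs measure is unique.)

Georgii and Higuchi \cite{GH} also extend their method to other planar lattices, to the
antiferromagnet in a field, and to the hard-core gas. In that generality the reflection in a
site, combined with the spin flip, need not be a symmetry. Section 5 would then have to be
modified, and we make no claim about these models.

\end{document}
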